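\documentclass[reprint,amsmath,amssymb,aps,floatfix]{revtex4-2}
\usepackage{bm}

\begin{document}

\title{Optimal zero-bias barriers for excitons in GaN/AlGaN quantum wells by patterning of a single surface film}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wide films of few-layered graphene (FLG) and nickel/gold (NiAu) were found by Aristegui \textit{et al.} to raise the exciton energy in an unbiased GaN/(Al,Ga)N quantum well by $14$ and $82$~meV. Within the pinned-surface electrostatic model, calibrated on these values, we optimise over all shapes of the films. We show that (i) the best energy contrast on the same wafer is $115$~meV, and a single NiAu ring makes a trap $106$~meV deep, with no increase of the peak in-plane field that dissociates excitons; (ii) NiAu alone reproduces every intermediate landscape, with an error that falls exponentially with the stripe density, at the best possible rate; (iii) any contrast below $82$~meV is compatible with an arbitrarily weak in-plane field. With $N$ stripes per period the smallest such field is asymptotically proportional to $(\ln N)/N$, and we obtain the exact prefactor. These results are analytical predictions and have not been tested experimentally.
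\end{abstract}

\maketitle

\section{Introduction}

An indirect exciton (IX) carries a permanent dipole $ed$, where $d$ is the distance between the electron and hole planes. Its energy therefore follows the electric field along the growth axis, and surface electrodes can confine it. The same electrodes create an in-plane field that pulls the pair apart. Rapaport \textit{et al.} and Hammack \textit{et al.} analysed this conflict for particular electrodes and proposed moving the quantum well (QW) towards the back contact~\cite{Rapaport,Hammack}. In biased GaAs devices, field enhancement at an edge has been used for trapping~\cite{Gartner}, and ramps have been made at a single voltage by varying the metal coverage~\cite{Kuznetsova,Dorow}.

In polar GaN/(Al,Ga)N QWs no bias is needed, because a deposited film changes the surface potential by itself. Chiaruttini \textit{et al.} obtained a $30$~meV barrier in this way~\cite{Chiaruttini}. Aristegui \textit{et al.} then measured $\Delta_{\rm FLG}=14\pm3$~meV under few-layered graphene (FLG) and $\Delta_{\rm NiAu}=82\pm5$~meV under nickel/gold (NiAu)~\cite{Source}. To our knowledge, the latter is the highest zero-bias barrier reported in this system. Two limitations remain. Each barrier height needs its own material. Also, raising the barrier by a bias did not increase the trapped population, which was attributed to the accompanying growth of the in-plane field~\cite{Bias}.

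In this paper, we determine how far the shape of a single film can lift these limitations. We find the exact range of IX energies over all patterns, construct NiAu patterns for any intermediate landscape, and find the smallest in-plane field allowed by a large number of stripes.

Several ingredients are known. Global optimisation of binary electrodes was developed for ion traps~\cite{Schmied}, and sharp gradient bounds are known for harmonic functions in a half-space~\cite{Kresin}. Control by coverage is the idea of Ref.~\cite{Kuznetsova}. Matching Fourier coefficients by step functions is classical~\cite{Krein,Courtney}. What we add are the optimal barriers for a QW above a back plane, explicit error bounds for arbitrary landscapes, and matching lower bounds valid for every periodic arrangement of stripes.

\section{Sample and electrostatic model}

We consider the sample of Ref.~\cite{Source}: a $d=10$~nm QW between a $50$~nm top barrier and a $100$~nm bottom barrier. Let $z$ be the depth and $\bm r=(x,y)$. The QW is centred at $z=h=55$~nm and the buffer starts at $z=L=160$~nm. We write $b=L-h$ and $\theta=\pi h/L$, and assume $h<L/2$ throughout.

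The stack is treated as a uniform dielectric without mobile charge, and the top of the buffer as an equipotential. The surface potential is pinned at a value set by the local coating~\cite{Davies}:
\begin{equation}
\Phi(\bm r)=\Phi_{\rm Bare}+Vs(\bm r),\qquad 0\le s\le1 ,
\end{equation}
with $V=\Phi_{\rm NiAu}-\Phi_{\rm Bare}$. A pattern made of NiAu alone is \emph{binary}, $s\in\{0,1\}$. FLG corresponds to $s=14/82$.

The electron energy changes by $eVv(\bm r,z)$, where $v$ is bounded and harmonic, equal to $s$ at $z=0$ and to zero at $z=L$. In the dipole approximation~\cite{Rapaport,Hammack}, the zero-density IX energy and the in-plane field are
\begin{equation}
U=-\Delta L\,\partial_zv|_{z=h},\qquad
F_\parallel=F_0L\,|\nabla_{\bm r}v|_{z=h},
\label{eq:model}
\end{equation}
where $F_0=V/L$ and $\Delta=edF_0$ is the barrier under a wide film.

The slope $ed/L$ agrees with the bias dependence measured on a similar sample~\cite{Bias}. With the value $V=1.38$~V fitted in Ref.~\cite{Source} it gives $86$~meV. We calibrate on the measured $\Delta=82$~meV instead, so that $F_0=82$~kV/cm. All ratios $U/\Delta$ and $F_\parallel/F_0$ depend on geometry alone. We call $\sup U-\inf U$ the \emph{contrast} of a pattern.

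By the method of images, $v$ is the convolution of $s$ with
\begin{equation}
P(r,z)=\frac1{2\pi}\sum_{m\in\mathbb Z}
\frac{z+2mL}{[r^2+(z+2mL)^2]^{3/2}} .
\label{eq:P}
\end{equation}
This kernel is positive, decays exponentially in $r$, and has integral $1-z/L$. For patterns independent of $y$ it reduces to
\begin{equation}
P_1(x,z)=\frac1{2L}\,
\frac{\sin(\pi z/L)}{\cosh(\pi x/L)-\cos(\pi z/L)} .
\label{eq:P1}
\end{equation}

\section{Results and discussion}

\subsection{Highest barriers obtainable with NiAu and FLG}
\label{sec:A}

We first look for the extreme values of $U$ over all patterns. By Eq.~\ref{eq:model}, $U/\Delta$ is the convolution of $s$ with $Q(r)=-L\partial_zP(r,h)$, whose integral is $1$. Its integral over $y$ is
\begin{equation}
Q_1(x)=\frac{\pi}{2L}\,
\frac{1-\cos\theta\cosh(\pi x/L)}{[\cosh(\pi x/L)-\cos\theta]^2}.
\end{equation}
This is negative at large $|x|$. Distant metal thus lowers the IX energy, and a wide film is not optimal.

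\emph{Straight walls.} At the centre of a stripe of width $w$, $U/\Delta$ equals
\begin{equation}
H(w)=\int_{-w/2}^{w/2}Q_1\,dx
=\frac{\sinh(\pi w/2L)}{\cosh(\pi w/2L)-\cos\theta}.
\end{equation}
Since $0\le s\le1$, the integral $\int Q_1s\,dx$ is largest when the metal covers exactly the interval where $Q_1>0$. Hence
\begin{equation}
w_*=\frac{2L}{\pi}\,{\rm arcosh}\frac1{\cos\theta},\qquad
U_{\rm wall}=\frac{\Delta}{\sin\theta},
\end{equation}
that is $141$~nm and $93$~meV. No two-dimensional pattern sustains a higher energy along a whole straight line, because averaging along that line reduces it to the present case.

The optimum tolerates imperfect edges, since $Q_1$ vanishes there. If $s(x)$ takes arbitrary values in $[0,1]$ within a distance $\delta$ of each edge, the crest is at least
\[
[H(w_*-2\delta)+H(w_*+2\delta)-H(w_*)]\,\Delta .
\]
For $\delta=10$~nm the loss is about $1$~meV at most.

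\emph{Arbitrary patterns.} Equation~\ref{eq:P} gives $Q(0)>0$, and $Q$ is negative somewhere because $Q_1$ is. Let us show that $Q$ changes sign only once.

Suppose that $Q(r_1)<0<Q(r_2)$ with $r_1<r_2$. Take continuous radial boundary data that are positive on a thin annulus near $r_1$, negative on one near $r_2$, and zero elsewhere. Since $P>0$, their weights can be chosen so that $v(0,h)=0$. The signs of $Q$ give $\partial_zv(0,h)>0$, so $v(0,h+\epsilon)>0>v(0,h-\epsilon)$ for small $\epsilon$.

By the maximum principle, a path on which $v>0$ joins $(0,h+\epsilon)$ to the inner annulus. Likewise, a path on which $v<0$ joins $(0,h-\epsilon)$ to the outer annulus. The end points of these paths alternate along the boundary of the half-strip $r\ge0$, $0\le z\le L$. The paths must therefore meet, which is impossible.

Thus $Q\ge0$ inside a disk of some radius $R_*$ and $Q\le0$ outside. From Eq.~\ref{eq:P}, the integral of $Q$ over a disk of radius $R$ is
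\begin{equation}
G(R)=L\sum_{m\in\mathbb Z}\frac{R^2}{[R^2+(h+2mL)^2]^{3/2}} .
\label{eq:G}
\end{equation}
With $g=G(R_*)=\max G$, the positive and negative parts of $Q$ integrate to $g$ and $1-g$. Every pattern therefore obeys
\begin{equation}
(1-g)\Delta\le U(\bm r)\le g\Delta .
\label{eq:range}
\end{equation}
The upper value is attained under a NiAu disk of radius $R_*$, and the lower one under a hole of that radius in a wide film. Placing these two features far apart approaches both values. The supremum of the contrast is exactly
\begin{equation}
\Delta_{\max}=(2g-1)\Delta .
\label{eq:max}
\end{equation}

Equation~\ref{eq:G} gives $G=1.198$, $1.203$ and $1.202$ at $R=80$, $87$ and $90$~nm. Hence $R_*\approx87$~nm, $g=1.203$ and $\Delta_{\max}=115\pm7$~meV, where the uncertainty is that of $\Delta$. Adding FLG cannot improve this value, since Eq.~\ref{eq:range} covers all $0\le s\le1$.

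For a fair comparison, note that the straight edge of a wide film already has a small dip and overshoot in this model. Its contrast is $\Delta/\sin\theta=93$~meV. These features are too narrow for the $1~\mu$m resolution of Ref.~\cite{Source}.

\emph{A closed trap.} Consider a NiAu ring with radii $R_1<R_2$. Separation of variables, with $k_n=n\pi/L$, gives for $R_1<r<R_2$
\begin{multline}
\frac{U(r)}{\Delta}=1+2\sum_{n\ge1}k_n\cos(n\theta)\,
\big[R_2K_1(k_nR_2)I_0(k_nr)\\
+R_1I_1(k_nR_1)K_0(k_nr)\big],
\end{multline}
where $I_j$ and $K_j$ are modified Bessel functions. Take $R_1=87$~nm, $R_2=228$~nm and $r=160$~nm. The terms of the sum decay geometrically, starting with $0.1126$, $-0.0344$, $-0.0158$, $-0.0016$, $0.0007$ and $0.0003$. Thus $U(r)=1.124\,\Delta$.

At the centre, $U(0)/\Delta=G(R_2)-G(R_1)=-0.173$. Every escape path crosses the circle of radius $r$, so the trap is at least $106$~meV deep. This is within $8\%$ of the limit set by Eq.~\ref{eq:max}. Table~\ref{tab} collects these results.

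\begin{table}
\begin{ruledtabular}
\begin{tabular}{lccc}
Quantity & Ratio & FLG & NiAu\\
\hline
Wide film, measured~\cite{Source} & $1$ & $14$ & $82$\\
Highest straight wall & $1.134$ & $16$ & $93$\\
Highest point & $1.203$ & $17$ & $99$\\
Depth of the ring trap & $\ge1.29$ & $\ge18$ & $\ge106$\\
Best contrast & $1.406$ & $20$ & $115$\\
\end{tabular}
\end{ruledtabular}
\caption{Zero-bias energies in meV on the wafer of Ref.~\cite{Source}, and their ratios to the wide-film barrier. All rows except the first are predictions.}
\label{tab}
\end{table}

\subsection{In-plane field of the optimal patterns}
\label{sec:B}

We now check that these gains do not come with a stronger dissociating field. For $\bm a=(a,0)$ with $a>0$, consider $P(|\bm r-\bm a|,z)-P(|\bm r+\bm a|,z)$ in the region $x>0$. It is the potential of a positive surface source with all other boundaries grounded, so it is positive. Hence $P$ decreases with $r$.

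It follows that
\[
\partial_xv(0,h)=-\int \frac xr\,\partial_rP(r,h)\,s(\bm r)\,d^2r
\]
is largest when the metal covers the half-plane $x>0$. The origin and the direction are arbitrary, so Eq.~\ref{eq:P1} gives, for every pattern,
\begin{equation}
F_\parallel\le F_{\rm edge}=\frac{F_0}{2}\cot\frac\theta2 .
\label{eq:edge}
\end{equation}
This is $68$~kV/cm for NiAu and $12$~kV/cm for FLG. The straight edge of a wide film is thus the worst case. A bias multiplies the barrier and the field by the same factor, whereas the patterns of Sec.~\ref{sec:A} do not raise the peak field.

The gain is larger for a shallow QW. The $m=0$ term of Eq.~\ref{eq:G} alone gives $g\ge2L/(3\sqrt3\,h)$. Suppose that the top barrier is thinned to $10$~nm and the surface potentials are unchanged. A wide FLG film would then give $19$~meV. Patterned FLG would give a contrast of at least $96$~meV with a field of at most $47$~kV/cm, better on both counts than the wide NiAu film of Ref.~\cite{Source}.

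\subsection{Reproducing intermediate landscapes with NiAu alone}
\label{sec:C}

Let $\bar s(\bm r)$ be any pattern with values in $[0,1]$, for example one combining FLG and NiAu. We take it periodic in $x$, with a period $\Lambda$ that may be as large as the device. We seek a binary pattern with at most $N$ stripes per period and nearly the same effect on the QW. Put $q=2\pi N/\Lambda$ and assume $qh\ge3$.

First let the patterns be independent of $y$. Denote by $p(x,z)$ the bounded harmonic extension of $s$ to the whole half-plane $z>0$. With $\xi=x+iz$, $\zeta=e^{2\pi i\xi/\Lambda}$ and Fourier coefficients $s_m$, one has
\begin{equation}
p={\rm Re}\,S,\qquad S=s_0+2\sum_{m\ge1}s_m\zeta^m ,
\end{equation}
and $|\nabla p|=|S'|$, where the prime means $d/d\xi$.

We use Carath\'eodory's theorem~\cite{Garnett}. For any analytic map of the unit disk into itself, there is a Blaschke product $B$ of degree at most $N$ with the same first $N$ Taylor coefficients. The Schur algorithm constructs it in $N$ steps.

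Apply this to $\tan[\frac\pi2(\bar S-\frac12)]$, where $\bar S$ belongs to $\bar s$. The cases $\bar s\equiv0$ and $\bar s\equiv1$ are trivial and may be excluded. Define
\begin{equation}
S=\frac12+\frac2\pi\arctan B .
\end{equation}
On the unit circle $|B|=1$, so ${\rm Re}\,S$ is $0$ or $1$. It switches only where $B=\pm i$, which happens at most $2N$ times. This is the required binary pattern.

The difference $D=S-\bar S$ vanishes to order $N$ at $\zeta=0$, and $|{\rm Re}\,D|<1$. The Schwarz lemma gives $|\tan(\pi D/4)|\le|\zeta|^N=e^{-qz}$, so $|D|\le(4/\pi)\,{\rm artanh}\,e^{-qz}$. Cauchy's estimate on a disk of radius $1/q$ then yields, for $qz\ge2$,
\begin{equation}
|D'|\le\frac{4q}{\pi}\,{\rm artanh}\,e^{1-qz}\le3.64\,q\,e^{-qz}.
\label{eq:D}
\end{equation}

If $\bar s$ depends on $y$, carry out this construction on each line $y=y'$, and let $\delta p_{y'}={\rm Re}\,D$ for that line. The resulting stripes have varying widths. The error in the half-space is
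\[
\delta p=-\int dy'\,\frac{z}{\pi\rho}\int_0^\infty\! d\tau\,\cosh\tau\;
(\partial_z\delta p_{y'})(x,\rho\cosh\tau),
\]
where $\rho^2=(y-y')^2+z^2$. Indeed, for each harmonic $e^{ikx}$ this formula reproduces the half-space kernel $z|k|K_1(|k|\rho)/(\pi\rho)$, whose integral over $y'$ is $e^{-|k|z}$.

Inserting Eq.~\ref{eq:D} gives $|\delta p|\le3.64\,e^{-qz}$. At the centre of a ball of radius $1/q$, a harmonic function obeys $|\nabla\delta p|\le\frac32q\sup|\delta p|$. Hence $|\nabla\delta p|\le14.9\,qe^{-qz}$ for $qz\ge3$.

Finally, the back plane is restored by images:
\[
\delta v(z)=\sum_{m\ge0}\,[\delta p(z+2mL)-\delta p(2L-z+2mL)] .
\]
At $z=h$ this multiplies the gradient bounds by $(1+e^{-2qb})/(1-e^{-2qL})<1.003$. We conclude that, everywhere in the QW,
\begin{equation}
\frac{|U-\bar U|}{\Delta},\ \ \frac{|F_\parallel-\bar F_\parallel|}{F_0}
\ \le\ A\,qL\,e^{-qh},
\label{eq:approx}
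\end{equation}
with $A=4$ for patterns independent of $y$ and $A=15$ in general.

For straight stripes, mean pitches $\Lambda/N$ of $40$ and $30$~nm guarantee errors below $1.5$ and $0.12$~meV. Both are well under the $5.7$~meV inhomogeneous linewidth of the bare sample~\cite{Source}. One material thus provides every level between $0$ and $\Delta$, including the FLG level.

This also separates the barrier height from the in-plane field. A triangular wave $\bar s$ between $0$ and $\beta$ has slope $2\beta/\Lambda$. Since $P_1(\cdot,h)$ is positive with integral $b/L$,
\begin{equation}
\bar F_\parallel\le\frac{2\beta bF_0}{\Lambda},\qquad
\frac{\bar U}{\Delta}=\bar s+O(L/\Lambda).
\label{eq:tri}
\end{equation}
At a corner the correction is, up to exponentially small terms, the slope times $\int|x|Q_1dx=(L/\pi)\ln(2-2\cos\theta)=2.8$~nm.

For $\beta=1$, $\Lambda=2~\mu$m and $N=50$, Eqs.~\ref{eq:approx} and \ref{eq:tri} guarantee a contrast above $78$~meV with $F_\parallel\le10.1$~kV/cm. This is more than five times the FLG barrier, at a field below that of an FLG edge.

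The wide-film value can in fact be exceeded under any field limit $0<F\le F_{\rm edge}$. Take $\bar s=\lambda s^{(1)}+(1-\lambda)s^{(2)}$ with $0<\lambda<F/F_{\rm edge}$. Here $s^{(1)}$ contains the optimal disk and hole, half a period apart, at the centres of bare and covered bands. The triangular wave $s^{(2)}$ equals $1$ at the disk and $0$ at the hole.

By Eqs.~\ref{eq:edge} and \ref{eq:tri}, the field is at most $\lambda F_{\rm edge}+2bF_0/\Lambda$. The contrast approaches at least $[\lambda(2g-1)+1-\lambda]\Delta$. Letting $\Lambda$ and then $N$ grow shows that the supremum of the contrast over binary patterns with $F_\parallel\le F$ satisfies
\begin{equation}
\Delta_{\max}(F)\ge\Big[1+2(g-1)\frac{F}{F_{\rm edge}}\Big]\Delta .
\end{equation}
Under the same limit, a wide film of any material, biased or not, gives a step of at most $(F/F_{\rm edge})\Delta$.

\subsection{Smallest in-plane field for a given number of stripes}
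\label{sec:D}

It remains to see whether another arrangement of straight stripes could do better than that of Sec.~\ref{sec:C}. We derive a sum rule for binary patterns, estimate its terms at weak field, and then combine the two.

\emph{Sum rule.} Let $s(x)$ be binary with $N\ge1$ stripes per period. Its edges $x_j$ carry signs $\epsilon_j=+1$ (rising) or $-1$ (falling). For any constant $c$, the Poisson formula gives
\begin{equation}
S'(\xi)=\frac1{\pi i}\int\frac{s(t)-c}{(t-\xi)^2}\,dt
=\frac1\Lambda\sum_{j=1}^{2N}\epsilon_j\frac{\zeta_j+\zeta}{\zeta_j-\zeta},
\label{eq:S}
\end{equation}
where $\zeta_j=e^{2\pi ix_j/\Lambda}$.

This rational function of $\zeta$ has degree $2N$ and is imaginary on the unit circle. Its zeros are therefore symmetric under reflection in the circle, and at most $N$ lie inside. Jensen's formula, with $\langle\cdot\rangle$ the average over $x$, yields
\begin{equation}
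\langle\ln|S'(x)|\rangle-\langle\ln|S'(x+ih)|\rangle\le qh .
\label{eq:Jensen}
\end{equation}
Related formulas are known for derivatives of inner functions~\cite{Ivrii}.

Let $\mu(x)=\min\{p(x,h),1-p(x,h)\}$. At a surface point that is not an edge, choose $c=s(x)$ in Eq.~\ref{eq:S}. The integrand then has one sign, so
\[
|S'(x)|\ge\frac1\pi\int\frac{|s(t)-s(x)|}{(t-x)^2+h^2}\,dt\ge\frac{\mu(x)}h .
\]
The choices $c=0$ and $c=1$ give $|S'(x+ih)|\le\mu(x)/h$. With Eq.~\ref{eq:Jensen} we obtain
\begin{equation}
\Big\langle\ln\frac{\mu(x)}{h\,|\nabla p(x,h)|}\Big\rangle\le qh ,
\label{eq:sum}
\end{equation}
and the logarithm is nowhere negative. Thus a weak field at intermediate coverage requires many stripes, however they are placed.

\emph{Weak-field estimates.} Suppose $F_\parallel\le F$ everywhere. Put $\sigma=F/(bF_0)$ and $\kappa=\sigma h$, and assume $\kappa\le1/2$. We claim that
\begin{gather}
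|\partial_xp(x,h)|\le\sigma, \label{eq:a}\\
h\,|\nabla p(x,z)|\le C\kappa\ln(1/\kappa)\quad(z\ge h), \label{eq:b}\\
|U(x)/\Delta-p(x,h)|\le C\kappa\ln(1/\kappa), \label{eq:c}
\end{gather}
where $C$ depends only on $h/L$.

The function $p-v$ is harmonic, vanishes at the surface and equals $p$ at $z=L$. Therefore
\begin{equation}
(p-v)(\cdot,z)=P_1(\cdot,L-z)*p(\cdot,L).
\label{eq:pv}
\end{equation}
At $z=h$ this kernel has integral $h/L$, and $p(\cdot,L)$ is itself an average of translates of $p(\cdot,h)$. So $M=\max|\partial_xp(x,h)|$ obeys $M\le F/(F_0L)+(h/L)M$, which is Eq.~\ref{eq:a}.

Next, apply the integral formula of Eq.~\ref{eq:S} to the half-plane $z>h$, with $c=p(x,h)$. For $\ell>0$,
\begin{align*}
|\nabla p(x,h+\ell)|&\le\frac1\pi\int\frac{\min(\sigma|t|,1)}{t^2+\ell^2}\,dt\\
&\le\frac\sigma\pi\Big[2+\ln\Big(1+\frac1{\sigma^2\ell^2}\Big)\Big].
\end{align*}
This proves Eq.~\ref{eq:b} for $\ell\ge\kappa h$. Differentiating Eq.~\ref{eq:S} gives $|S''|\le4/(\pi z^2)$. The gradient thus changes by at most $4\sigma/\pi$ over $0\le\ell\le\kappa h$, which covers the remaining depths.

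Lastly, write $U/\Delta=-L\partial_zp+L\partial_z(p-v)$ at $z=h$. The first term is bounded by Eq.~\ref{eq:b}. By Eq.~\ref{eq:pv}, the second is the convolution of $p(\cdot,L)$ with an exponentially decaying kernel of unit integral, so it equals $p(x,L)+O(\sigma L)$. Integrating Eq.~\ref{eq:b} from $h$ to $L$ replaces $p(x,L)$ by $p(x,h)$ and gives Eq.~\ref{eq:c}.

\emph{Optimality of the exponential rate.} Suppose that a binary pattern reproduces a flat level $f\Delta$, with $0<f<1$, in the sense that $|U/\Delta-f|\le\varepsilon$ and $F_\parallel\le\varepsilon F_0$. For small $\varepsilon$, Eq.~\ref{eq:c} gives $\mu\ge\frac12\min(f,1-f)$.

A harmonic of $s$ with wave number $k>0$ enters $U/\Delta$ with the factor $kL\cosh(kb)/\sinh(kL)\ge kLe^{-kh}$. Parseval's identity then gives $\langle|\nabla p(x,h)|^2\rangle\le2\varepsilon^2/L^2$. A geometric mean cannot exceed a quadratic mean, so Eq.~\ref{eq:sum} implies
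\begin{equation}
\varepsilon\ge\frac{L}{2\sqrt2\,h}\,\min(f,1-f)\,e^{-qh}.
\end{equation}
The exponent in Eq.~\ref{eq:approx} cannot be improved with straight stripes.

\emph{Minimal field.} Fix $0<\beta<1$. Let $F_N(\beta)$ be the infimum of $\max F_\parallel$ over all periods and all binary patterns with at most $N$ stripes per period and contrast at least $\beta\Delta$.

For an upper bound, fix a small $\eta>0$. Apply Sec.~\ref{sec:C} to a triangular wave of amplitude $\beta+\eta$, with $\Lambda$ chosen so that $qh=(1+\eta)\ln N$. The error in Eq.~\ref{eq:approx} is $O(N^{-1-\eta}\ln N)$. For large $N$ the contrast exceeds $\beta\Delta$, and Eq.~\ref{eq:tri} gives
\[
F_N(\beta)\le[(\beta+\eta)(1+\eta)+o(1)]\,\frac{bF_0\ln N}{\pi hN}.
\]

For a lower bound, we may now restrict attention to patterns with $\kappa=O(N^{-1}\ln N)$, where $F$ is the actual peak field. By Eq.~\ref{eq:c}, the range of $p(\cdot,h)$ has length at least $\beta-\eta$ for large $N$. Its intersection with $[\eta,1-\eta]$ has length at least $\beta-3\eta$ and is crossed twice per period. By Eq.~\ref{eq:a}, we then have $\mu\ge\eta$ on a set of length at least $2(\beta-3\eta)/\sigma$ in each period.

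The logarithm in Eq.~\ref{eq:sum} is nonnegative, so we may keep only this set. Using Eq.~\ref{eq:b},
\[
2\pi hN\ge\frac{2(\beta-3\eta)}{\sigma}\,
\ln\frac{\eta}{C\kappa\ln(1/\kappa)} .
\]
The last logarithm is at least $[1-o(1)]\ln N$. Since $F=bF_0\sigma$ and $\eta$ is arbitrary, the two bounds agree:
\begin{equation}
F_N(\beta)=[1+o(1)]\;\beta F_0\,\frac{b}{\pi h}\,\frac{\ln N}{N},
\qquad N\to\infty .
\label{eq:FN}
\end{equation}

Stripe patterns thus have three regimes. For $\beta<1$ the field can be reduced without limit, at exactly the rate of Eq.~\ref{eq:FN}. For $1<\beta<\int|Q_1|dx=2/\sin\theta-1$, the contrast is reached by a stripe and a distant slit of width $w_*$, but Eq.~\ref{eq:c} keeps the field above a positive bound independent of $N$. Contrasts above $(2/\sin\theta-1)\Delta=104$~meV require two-dimensional patterns.

\section{Summary and Conclusions}

We have determined what patterning can add to the two zero-bias barriers, $14$ and $82$~meV, of Ref.~\cite{Source}. On the same wafer, the best contrast is $115$~meV, the highest straight wall is $93$~meV, and one NiAu ring gives a trap at least $106$~meV deep. None of these patterns has a stronger in-plane field than the edge of a wide NiAu film. NiAu alone also reproduces all intermediate landscapes, and it can provide more than $82$~meV under any limit on the in-plane field. For straight stripes, our construction is asymptotically optimal both in its exponential accuracy and in its peak field.

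These statements hold within the model of Sec.~II. Incomplete pinning of the bare surface and screening by photo-generated carriers would change the numbers, and we have not calculated dissociation rates. The best depth of a closed trap is located only between $106$ and $115$~meV. The construction of Sec.~\ref{sec:C} fixes the mean pitch but not the smallest width, and its stripes or gaps may be too narrow to fabricate where $\bar s$ approaches $0$ or $1$.

The stripe, disk and ring of Sec.~\ref{sec:A} have no feature smaller than $140$~nm and are within reach of electron-beam lithography. A direct test would be a sparse array of holes of radius $87$~nm in a NiAu film. Their potential minimum is predicted to lie $17$~meV \emph{below} the IX energy under the bare surface, whereas a wide film of either material raises that energy.

\begin{thebibliography}{99}
\bibitem{Rapaport} R. Rapaport \textit{et al.}, Phys. Rev. B \textbf{72}, 075428 (2005).
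\bibitem{Hammack} A. T. Hammack \textit{et al.}, J. Appl. Phys. \textbf{99}, 066104 (2006).
\bibitem{Gartner} A. G\"artner \textit{et al.}, Phys. Rev. B \textbf{76}, 085304 (2007).
\bibitem{Kuznetsova} Y. Y. Kuznetsova, A. A. High, and L. V. Butov, Appl. Phys. Lett. \textbf{97}, 201106 (2010).
\bibitem{Dorow} C. J. Dorow \textit{et al.}, arXiv:1602.02709.
\bibitem{Chiaruttini} F. Chiaruttini \textit{et al.}, Nano Lett. \textbf{19}, 4911 (2019).
\bibitem{Source} R. Aristegui \textit{et al.}, \textit{Electrostatic modulation of excitonic fluid in GaN/AlGaN quantum wells by deposition of few-layered graphene and nickel/gold films}, arXiv:2306.04404.
\bibitem{Bias} R. Aristegui \textit{et al.}, Phys. Rev. B \textbf{106}, 035429 (2022).
\bibitem{Schmied} R. Schmied, J. H. Wesenberg, and D. Leibfried, Phys. Rev. Lett. \textbf{102}, 233002 (2009).
\bibitem{Kresin} G. Kresin and V. Maz'ya, Discrete Contin. Dyn. Syst. \textbf{28}, 425 (2010).
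\bibitem{Krein} M. G. Krein and A. A. Nudel'man, \textit{The Markov Moment Problem and Extremal Problems} (AMS, Providence, 1977).
\bibitem{Courtney} D. Courtney and D. Sarason, arXiv:1009.2553.
\bibitem{Davies} J. H. Davies, I. A. Larkin, and E. V. Sukhorukov, J. Appl. Phys. \textbf{77}, 4504 (1995).
\bibitem{Garnett} J. B. Garnett, \textit{Bounded Analytic Functions} (Academic Press, New York, 1981), Chap.~I, Theorem~2.1 and its proof.
\bibitem{Ivrii} O. Ivrii, J. Anal. Math. \textbf{139}, 495 (2019).
\end{thebibliography}

\end{document}
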